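\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{A short proof of the Reed--Stein theorem\\ on trees in graphs with a universal vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed and Stein proved that, for large $m$, every graph on $m+1$ vertices with minimum degree at least $\lfloor 2m/3\rfloor$ and a universal vertex contains every tree with $m$ edges. Their proof takes two papers, the first of which establishes an asymptotic version. We prove the asymptotic version with one greedy algorithm, in about two pages, and the exact theorem in a little over two more. We use neither the regularity lemma nor any case distinction on the host graph.
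\end{abstract}

\section{Introduction}

Havet, Reed, Stein and Wood~\cite{HRSW} conjectured that every graph with minimum degree at least $\lfloor 2m/3\rfloor$ and maximum degree at least $m$ contains every tree with $m$ edges. Reed and Stein proved this for large graphs on $m+1$ vertices. Such a graph has a \emph{universal} vertex, that is, one adjacent to all the others.

\begin{theorem}[Reed and Stein~\cite{RS1,RS2}]\label{main}
Let $0<\alpha\le 1$ and let $m$ be sufficiently large. Let $G$ be a graph on $m+1$ vertices with $\delta(G)\ge\lfloor 2m/3\rfloor$ and a universal vertex. Then $G$ contains
\begin{enumerate}
\item[\rm(i)] every tree with at most $(1-\alpha)m$ edges;
\item[\rm(ii)] every tree with $m$ edges in which some vertex is adjacent to at least $\alpha m$ leaves;
\item[\rm(iii)] in fact, every tree with $m$ edges.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are Theorem~1.4 and Lemma~1.3 of~\cite{RS1}. Part (iii) is stated there as Theorem~1.2, and its proof is completed in~\cite{RS2}.

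\paragraph{Previous work.}
To our knowledge, the original proof, some seventy journal pages in all, is the only one. For (i) and (ii) it uses the regularity lemma, matchings and path partitions of reduced graphs that are rebuilt during the embedding, and a nested grouping of tree vertices that prepares an application of Hall's theorem. For (iii) it adds absorption and separate treatments of extremal host graphs.

Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} showed that minimum degree $(1/2+\gamma)n$ forces all spanning trees of maximum degree at most $c_\gamma n/\log n$ in large $n$-vertex graphs. Kathapurkar and Montgomery~\cite{KM} reproved this without regularity. Besomi, Pavez-Sign\'e and Stein~\cite{BPS} proved an approximate form of the conjecture for dense graphs, again with a bound on the degrees of the tree. Two recent results allow all trees but need stronger hypotheses on the host. The theorem of Davoodi, Piguet, \v{R}ada and Sanhueza-Matamala~\cite{DPRS} needs linearly many vertices whose degree exceeds the size of the tree. The Erd\H{o}s--S\'os theorem, whose proof was found by GPT-6 Astra (see~\cite{RiS,Wood}), needs average degree about the size of the tree.

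\paragraph{What is new.}
We give a short, self-contained proof of all three parts of Theorem~\ref{main}. Its core is the following statement, which needs no universal vertex. Here $|T|$ is the number of vertices of $T$, and a \emph{leaf} of a rooted tree is a vertex without children.

\begin{theorem}\label{greedy}
Let $0<\eta\le 1/200$ and let $n$ be sufficiently large. Let $G$ be an $n$-vertex graph with $\delta(G)\ge(2/3-\eta/2)n$, and let $w\in V(G)$. Let $T$ be a rooted tree in which every vertex has at most $\ell$ leaf children, where
\[
|T|+\tfrac34\ell\le(1-20\eta)n .
\]
Then $T$ embeds in $G$ with its root on $w$.
\end{theorem}

This strengthens the central Lemma~2.1 of~\cite{RS1}, which needs $\ell$ spare vertices where we need $\frac34\ell+o(n)$. It gives (i) and (ii) at once, so a reader interested only in those can stop after Section~\ref{sec:greedy}. The new ideas are a decomposition of the tree into brooms and a way of filling small random blocks of $G$ one third at a time.

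Section~\ref{sec:exact} proves (iii). It finishes with the switching absorber of B\"ottcher, Han, Kohayakawa, Montgomery, Parczyk and Person~\cite{BHKMPP}, built from a random embedding as in~\cite{KM}. Since our trees may have linear degrees, a few host vertices cannot be absorbed. We cover those through the universal vertex.

\section{Conventions and tools}

A vertex \emph{misses} the vertices it is not adjacent to, including itself. The \emph{top} of a subtree of a rooted tree is its vertex nearest the root. We always embed parents before children, and to \emph{put} a vertex in a set means to map it to an unused neighbour of its parent's image in that set. We use three standard facts.

\begin{description}
\item[Averaging.] If $C\ne\emptyset$ and every vertex misses at most $d$ vertices of $C$, then for any set $X$ some vertex of $C$ has at least $(1-d/|C|)|X|$ neighbours in $X$. (Count the adjacent pairs in $C\times X$.)

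\item[Sampling.] Fix $c>0$. Let $G$ have $n$ vertices, and let $S$ be a uniformly random subset of $U\subseteq V(G)$ of a given size at least $cn$. With probability $1-o(1)$, every vertex of $G$ misses the same proportion of $S$ as of $U$, up to an error of $n^{-1/3}$. (Use Hoeffding's inequality~\cite{Hoe} and a union bound.)

\item[Azuma's inequality~\cite{Az}.] Suppose that $\xi_1,\dots,\xi_k$ are revealed in turn, that $|\xi_i|\le a_i$ for constants $a_i$, and that each $\xi_i$ has nonnegative expectation given the past. Then $\Pr(\sum\xi_i\le -s)\le\exp(-s^2/(2\sum a_i^2))$ for $s>0$.
\end{description}

\section{The asymptotic theorem}\label{sec:greedy}

Here is the idea. Split $G$ into small random blocks, so that every vertex misses at most about a third of each block. While over two thirds of a block is unused, we can put a vertex in it \emph{and} arrange for that vertex to have many neighbours in any large set we like. While over one third is unused, we can still embed greedily. The last third is beyond our control, and goes into a pool $X$. We use the freedom in the first third of later blocks to drain this pool as fast as it fills.

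\begin{proof}[Proof of Theorem~\ref{greedy}]
We may assume $|T|\ge2$, so $\ell\ge1$.

\step{Brooms.}
At each non-leaf of $T$, mark the edge to one child, choosing a leaf child if there is one. The marked edges form disjoint downward paths, each ending in a leaf. Cut these into subpaths with two or three vertices. Any uncovered vertex is a leaf whose parent is the penultimate vertex of a subpath that ends in a leaf. Add it to that subpath.

This partitions $T$ into \emph{brooms}. A broom consists of a \emph{centre}, between $1$ and $\ell$ children of the centre, called \emph{tips}, and possibly the parent of the centre, called the \emph{stem}. We embed the brooms in order of the depth of their tops, so parents come before children.

\step{Blocks.}
Set
\[
b=\lfloor\eta n\rfloor,\qquad d=(\tfrac13+\eta)b,\qquad q=\lfloor(\tfrac13-3\eta)b\rfloor .
\]
By sampling, $V(G)\setminus\{w\}$ contains $\lfloor (n-1)/b\rfloor$ disjoint \emph{blocks} of size $b$ such that every vertex misses at most $d$ vertices of each block. The algorithm \emph{opens} these blocks one at a time. So that it cannot run out, add to $G$ an unlimited supply of dummy blocks of size $b$, consisting of universal vertices, to be opened after the real ones. We will show that no dummy block is opened.

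\step{The algorithm.}
The unused vertices of the opened blocks are kept in four disjoint sets $W,X,Y,Z$. Initially $X$ is empty and each of $W,Y,Z$ is a whole block.

Suppose the next broom has $t$ tips. To \emph{place the tips}, once the centre is embedded, means the following. While the image of the centre has fewer than $t$ neighbours in $X$, open a block and add it to $X$; call this a \emph{refill}. Then put the tips in $X$. We embed the broom by the first rule that applies.
\begin{enumerate}
\item \emph{The broom contains the root, or $t>\sqrt n$.} Put the stem, if any, in $W$. Put the centre in $W$, with as many neighbours in $X$ as possible. Place the tips. As an exception, the root is mapped to $w$.
\item \emph{$|Z|>b-q$.} Put the stem, if any, in $Y$. Put the centre in $Z$, with as many neighbours in $X$ as possible. Place the tips.
\item \emph{$|Z|=b-q$.} Put the whole broom in $Y$ greedily. If now $|Y|<d+\eta b$, then \emph{shift}: add $Y$ to $X$, rename $Z$ as $Y$, and open a block as the new $Z$.
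\end{enumerate}

\step{The rules can be carried out.}
Rule~1 uses at most $2\sqrt n+2$ vertices of $W$ in total, so every vertex always has at least $(2/3-2\eta)b$ neighbours in $W$. By averaging, the image of the centre has at least
\begin{equation}\label{half}
\Bigl(1-\frac{1/3+\eta}{2/3-2\eta}\Bigr)|X|\ge 0.48|X|
\end{equation}
neighbours in $X$. This also holds if the centre is the root, as then $X=\emptyset$.

At the start and after each shift we have $|Y|\ge b-q$ and $|Z|=b$. Rule~2 is then applied $q$ times before Rule~3 comes into play, and leaves $|Y|\ge b-2q\ge d+\eta b$. Rule~3 shifts as soon as this bound fails. So whenever we begin a broom, every vertex has at least $\eta b\ge\sqrt n+2$ neighbours in $Y$. This suffices for Rule~3 and for the stem in Rule~2.

In Rule~2 we have $|Z|>b-q\ge 2d+\eta b$, so there are between $d+\eta b$ and $b$ candidates for the centre. By averaging, its image has at least $\eta|X|$ neighbours in $X$.

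\step{The pool stays small.}
Let $\Phi=|X|-|Z|$ and $M=\frac34\ell+2b$. We claim that embedding a broom, not counting a shift, changes $\Phi$ to a value $\Phi'\le\max\{\Phi,M\}$.

If there is no refill, then $\Phi'\le\Phi$, because $Z$ loses a vertex only in Rule~2, where $X$ loses at least one. If there is a refill in Rule~2, then $\eta|X|<\sqrt n$ beforehand, so $|X|<b$. One block suffices, and so $\Phi'\le 2b\le M$.

Finally, suppose there are $j\ge1$ refills in Rule~1, and let $x$ be the size of $X$ before them. Each gives the centre at least $b-d\ge0.64b$ new neighbours in $X$. The last refill was needed, so \eqref{half} gives $0.48x+0.64(j-1)b<t$, that is, $(j-1)b<\frac{25}{16}t-\frac34x$. The new size of $X$ is therefore
\[
x+jb-t\le\tfrac14x+\tfrac9{16}t+b\le\tfrac14x+\tfrac34M .
\]
As $Z$ is unchanged, $\Phi'\le\frac14\Phi+\frac34M$. This proves the claim.

A shift increases $\Phi$ by $|Y|-q<d+\eta b-q\le6\eta b$. Each shift follows $q$ new applications of Rule~2, which embed at least $2q\ge b/2$ vertices. So there are at most $2n/b$ shifts, and at the end $\Phi\le M+12\eta n$. The number of vertices in opened blocks is then
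\[
(|T|-1)+\Phi+|W|+|Y|+2|Z|\le |T|-1+\tfrac34\ell+6b+12\eta n\le n-1 .
\]
Hence no dummy block was opened.
\end{proof}

As in~\cite{RS1}, we now map the vertex with the most leaves to the universal vertex.

\begin{corollary}\label{cor}
Let $\eta$, $n$ and $G$ be as in Theorem~\ref{greedy}, and suppose $G$ has a universal vertex $w$. Let $T$ be a tree with $|T|\le n$, and let $\ell$ be the largest number of leaves adjacent to one vertex. If $|T|-\ell/4\le(1-20\eta)n$, then $G$ contains $T$.
\end{corollary}

\begin{proof}
Root $T$ at a vertex adjacent to $\ell$ leaves, and delete these leaves. Embed the rest by Theorem~\ref{greedy} with the root on $w$. Map the deleted leaves to any unused vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii)]
Apply Corollary~\ref{cor} with $n=m+1$ and $\eta=\alpha/200$. In both cases $|T|-\ell/4\le n-\alpha m/4\le(1-20\eta)n$.
\end{proof}

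\section{The exact theorem}\label{sec:exact}

We first embed spanning trees in which only the root may have very large degree. For these, a minimum degree below $2n/3$ is enough. Fix $\lambda=10^{-15}$. A \emph{branch} of a tree $T$ with root $r$ is a component of $T-r$.

\begin{theorem}\label{small}
Let $n$ be sufficiently large, and let $G$ be an $n$-vertex graph with $\delta(G)\ge0.65n$ and a universal vertex $w$. Let $T$ be an $n$-vertex tree with root $r$ in which every other vertex has degree at most $\Delta:=\min\{\lambda n,\deg_T(r)\}$. Then $T$ embeds in $G$ with $r$ on $w$.
\end{theorem}

\begin{proof}
Let $\eps=10^{-5}$, $K=10^7$ and $b=\lfloor\eps n/5\rfloor$. Set aside the $\lfloor\Delta/100\rfloor$ smallest branches. There are at least $\Delta$ branches, so those set aside have at most $n/100$ vertices in total.

Cut each other branch into \emph{pieces} in the usual way. While some vertex has at least $K$ remaining descendants, counting itself, cut off a deepest such vertex together with these descendants. Anything left of the branch forms one more piece. Each piece has at most $K\Delta\le b/100$ vertices, and at most $n/K\le b/10$ pieces have a top that is not a child of $r$. List the pieces in order of the depth of their tops.

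\step{Step 1: an absorber.}
Let $T_0$ be the subtree formed by $r$ and an initial segment of the list, with $n/50\le|T_0|\le n/25$. At least half of its vertices have degree at most $2$ in $T_0$. From these, discard $r$ and the at most $n/K$ other vertices with a child outside $T_0$, and keep the larger colour class. We get an independent set $A\subseteq V(T_0)\setminus\{r\}$ with $|A|\ge n/250$. Each vertex of $A$ has at most one child, and all its neighbours lie in $T_0$.

Set $\varphi(r)=w$ and embed $T_0$ in depth-first order, mapping each vertex to a uniformly random unused neighbour of its parent's image. Any two vertices of $G$ have at least $0.3n$ common neighbours. So, for any $u\in V(G)$ and whatever the past,
\begin{equation}\label{quarter}
\text{the next image lies in $N(u)$ with probability at least $1/4$.}
\end{equation}
For $u,v\in V(G)$ with $u\ne w$, define
\begin{align*}
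A_u&=\{x\in A:\text{the parent of $x$ is mapped into }N(u)\},\\
A_{u,v}&=\{x\in A:\varphi(N_T(x))\subseteq N(u)\text{ and }\varphi(x)\in N(v)\}.
\end{align*}
Call $u\ne w$ \emph{good} if $|A_u|\ge|A|/8$, and \emph{bad} otherwise.

Let $a_p$ be the number of children of $p$ in $A$. Since $w\in N(u)$, we have
\[
|A_u|\ge\frac{|A|}4+\sum_{p\in V(T_0)\setminus\{r\}}a_p\Bigl(\mathbf 1[\varphi(p)\in N(u)]-\frac14\Bigr).
\]
Here $\sum_{p\ne r}a_p^2\le\Delta|A|$. By \eqref{quarter} and Azuma's inequality, $u$ is bad with probability at most $\exp(-|A|/(128\Delta))\le e^{-\eps z}$, where $z=n/\Delta\ge10^{15}$. The expected number of bad vertices is thus at most $\Delta ze^{-\eps z}\le\Delta/200$. With probability at least $1/2$, there are at most $\Delta/100$ of them.

For $x\in A$, let $\xi_x=\mathbf 1[x\in A_{u,v}]-\frac1{16}\mathbf 1[x\in A_u]$. Just before $x$ is embedded we know whether $x\in A_u$, and \eqref{quarter}, used at most twice, shows that $\xi_x$ has nonnegative conditional expectation. The child of $x$, if any, comes directly after $x$, so $\xi_x$ is known before the next vertex of $A$ is embedded. By Azuma's inequality and a union bound, with probability $1-o(1)$ we have $|A_{u,v}|\ge|A_u|/16-n^{2/3}$ for all $u,v$.

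Since $|A|/128\ge n/32000$, we can therefore fix $\varphi$ so that at most $\lfloor\Delta/100\rfloor$ vertices are bad and
\begin{equation}\label{absorb}
|A_{u,v}|>\eps n\qquad\text{for every good $u$ and every $v$.}
\end{equation}

\step{Step 2: the bad vertices.}
Map the tops of the branches set aside to distinct unused vertices, including all unused bad ones. This is allowed because $w$ is universal. Complete these branches greedily. At most $n/20$ vertices are now used, and all unused vertices are good.

\step{Step 3: all but $\eps n$ vertices.}
Let $U$ be the set of unused vertices. Every vertex misses at most $0.35n\le0.37|U|$ of them. By sampling, we can split all but fewer than $b$ vertices of $U$ into blocks of size $b$ so that every vertex misses at most $0.4b$ vertices of each block. Keep the unused vertices of opened blocks in three sets $W,X,Y$. Initially $W$ and $Y$ are whole blocks and $X$ is empty. Repeat the following.

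If $|X|<b$ or $|Y|<b/2$, \emph{shift}: add $Y$ to $X$ and open a block as the new $Y$.

Otherwise, embed the next piece $P$, using at least as many vertices of $X$ as of $Y$, as follows. There are at least $|X|b/10\ge(|X|+|Y|)b/20$ edges between $X$ and $Y$. Repeatedly deleting vertices of degree less than $b/20$ from this bipartite graph leaves a nonempty subgraph $H$ with $\delta(H)\ge b/20$. Let $x$ be the top of $P$.
\begin{itemize}
\item If $x$ is a child of $r$, embed $P$ greedily in $H$ with its larger colour class in $X$.
\item If not, colour $P-x$ by parity of depth. Assign the larger class to the side of $H$ in $X$, and the other class to the side in $Y$. Let $S$ be the side assigned to the children of $x$, so $|S|\ge b/20$. The image of the parent of $x$ has at least $0.6b-n/K\ge b/2$ neighbours in $W$. By averaging, one of them has at least $|S|/5\ge|P|$ neighbours in $S$. Map $x$ to it, and embed $P-x$ greedily in $H$.
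\end{itemize}

Throughout, $|X|-|Y|\le b$. Indeed, embedding a piece does not increase this difference. A shift replaces it by $|X|+|Y|-b$, which is less than $b$ if $|X|<b$, and less than $|X|-|Y|$ if $|Y|<b/2$. If all pieces get embedded, we are done. Otherwise we stop when a shift is due and no block is left. At that point at most $|X|+|Y|+|W|+b\le5b\le\eps n$ vertices of $G$ are unused.

\step{Step 4: switching.}
Add the remaining vertices of $T$, at most $\eps n$ of them, one at a time. Let $y$ be an unembedded vertex whose parent is embedded, on $v$ say, and let $u$ be an unused vertex. By \eqref{absorb}, some $x\in A_{u,v}$ has not yet been moved. Move $x$ to $u$, and map $y$ to the old image of $x$.

Only vertices of $A$ ever move, and $A$ contains neither a neighbour of $x$ nor the parent of $y$. So the neighbours of $x$ still lie in $N(u)$ and the parent of $y$ is still on $v$. Thus we again have an embedding.
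\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $n=m+1$ and $\eta=10^{-20}$, and let $w$ be a universal vertex. Let $T$ be an $n$-vertex tree, and let $\ell$ be the largest number of leaves adjacent to one vertex. By Corollary~\ref{cor} we may assume $\ell<80\eta n$. Root $T$ at a vertex $r$ of maximum degree $D$. By Theorem~\ref{small} we may assume $D>\lambda n$.

Let $F$ be the union of the $\lfloor D/2\rfloor$ smallest branches. Each of them has at most $2n/D<2/\lambda$ vertices, and $\lambda n/3\le|F|\le n/2$. Apply sampling to a random set $S\subseteq V(G)\setminus\{w\}$ of size $\lfloor0.99|F|\rfloor$ and to its complement in $V(G)\setminus\{w\}$. We obtain a set $S$ in which every vertex has at least $0.66|S|$ neighbours, and for which $\delta(G-S)\ge(2/3-\eta/2)n'$, where $n'=n-|S|\ge n/2$. Since
\[
n'-|T-F|=|F|-|S|\ge\lambda n/300\ge80\eta n\ge\tfrac34\ell+20\eta n',
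\]
Theorem~\ref{greedy} embeds $T-F$ in $G-S$ with $r$ on $w$.

The set $U$ of unused vertices has size $|F|$ and contains $S$. Hence $G[U\cup\{w\}]$ has minimum degree at least $0.66|S|\ge0.65(|F|+1)$. In the tree formed by $r$ and $F$, the root has degree $\lfloor D/2\rfloor$ and all other degrees are at most the constant $2/\lambda$. So Theorem~\ref{small} embeds this tree in $G[U\cup\{w\}]$ with $r$ on $w$. The two embeddings together embed $T$.
\end{proof}

\end{document}
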